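\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\step}[1]{\medskip\noindent\underline{\scshape Step #1}.}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\Vol}{\mathrm{Vol}}

\begin{document}

\title{On the Inner Radius of Nodal Domains\\ for Almost Every Metric}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On a closed manifold of dimension $n\geq 4$, the best published lower bound on
the inner radius of a nodal domain is $c\lambda^{-1/2}(\log\lambda)^{-(n-3)/2}$,
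due to Charron. We prove that for almost every smooth metric, in every
conformal class, all nodal domains of all high eigenfunctions satisfy this bound
with $\log\log\lambda$ in place of $\log\lambda$. In dimension three we gain a
logarithm in the same way. We also prove that the new bound is the exact order
of the smallest inner radius of a nodal domain of a random spherical harmonic.
\end{abstract}

\section{Introduction and Main Results}

Throughout, $M$ is a closed connected manifold of dimension $n\geq3$, and
metrics are smooth. Given a metric, we write $0=\lambda_0<\lambda_1\leq\ldots$
for the eigenvalues of $-\Delta$, and $\vphi_\lambda$ for a real eigenfunction
with eigenvalue $\lambda$. The components of $\{\vphi_\lambda\neq0\}$ are its
\emph{nodal domains}. The \emph{inner radius} $r_\lambda$ of a nodal domain
$U_\lambda$ is the radius of the largest geodesic ball in it.

For $N\geq20$ set
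$$\omega(N)=\left\{\begin{array}{ll}
(\log\log N)^{-1/2}, & n=3,\\
(\log N)^{-(n-3)/2}, & n\geq4.
\end{array}\right.$$
Note that $\omega(N^A)\asymp\omega(N)$ for fixed $A>0$ and large $N$.
P.~Charron \cite{charron} proved that
$r_\lambda\geq c\,\omega(\lambda)/\sqrt\lambda$ for every metric. We show that
for almost every metric $\omega(\lambda)$ may be replaced by
$\omega(\log\lambda)$.

To define ``almost every'', fix an auxiliary metric $\bar g$ of injectivity
radius greater than $2$, and a smooth function $0\leq\chi\leq1$ which equals $1$
on $(-\infty,1]$ and $0$ on $[2,\infty)$. Let $Y_j$ be a maximal
$2^{-j}$-separated subset of $(M,\bar g)$, and put
\begin{equation}\label{eq:f}
f=\sum_{j\geq1}e^{-j^2}\sum_{y\in Y_j}\xi_{j,y}\psi_{j,y},\qquad
\psi_{j,y}=\chi\big(2^j\dist_{\bar g}(y,\cdot)\big),
\end{equation}
where the $\xi_{j,y}$ are independent and uniform on $[-1,1]$. For each $j$ the
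supports have bounded overlap, so $f$ ranges over a compact subset of
$C^\infty(M)$.

\begin{theorem}\label{thm:main}
Let $g$ be any metric on $M$. There are constants $C_1,C_2>0$ such that, with
probability one, the metric $e^{2f}g$ has the following property. For all
sufficiently large eigenvalues $\lambda$, every nodal domain of every
$\vphi_\lambda$ satisfies
$$\frac{C_1}{\sqrt\lambda}\geq r_\lambda\geq
\left\{\begin{array}{ll}
\dfrac{C_2}{\sqrt{\lambda\,\log\log\log\lambda}}\,, & n=3,\\[2.5ex]
\dfrac{C_2}{\sqrt\lambda\,(\log\log\lambda)^{(n-3)/2}}\,, & n\geq4.
\end{array}\right.$$
A ball of the radius on the right can be inscribed about any point at which
$|\vphi_\lambda|$ attains its maximum over the nodal domain.
\end{theorem}

The law of $f$ does not depend on $g$. Hence the metrics which obey such a bound
are prevalent, in the sense of \cite{hsy}, in every conformal class. They are
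also $C^\infty$-dense in it, since $f$ lies in any given neighborhood of $0$ with
positive probability.

For random eigenfunctions on the round sphere the same bound is sharp.

\begin{theorem}\label{thm:sphere}
Let $u$ be a Gaussian random spherical harmonic of large degree $\ell$ on $S^n$,
and let $\lambda=\ell(\ell+n-1)$. With probability at least $1-C\ell^{-2}$, the
smallest inner radius $r_{\min}$ of a nodal domain of $u$ satisfies
$$C_3\frac{\omega(\log\lambda)}{\sqrt\lambda}\geq r_{\min}\geq
C_4\frac{\omega(\log\lambda)}{\sqrt\lambda}\,.$$
The positive constants $C,C_3,C_4$ depend only on $n$.
\end{theorem}

We do not prove that the lower bound in Theorem~\ref{thm:main} is attained for
almost every metric. Berry's heuristic \cite{berry}, that eigenfunctions of
chaotic metrics behave like random waves, suggests with
Theorem~\ref{thm:sphere} that it cannot be improved. That question is left open.

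\subsection{Upper Bound}
The upper bound in Theorem~\ref{thm:main} is classical and holds for every
metric. The first Dirichlet eigenvalue of $U_\lambda$ is $\lambda$, and by domain
monotonicity it is at most $C/r_\lambda^2$; see \cite[Theorem~3]{man}.

The upper bound in Theorem~\ref{thm:sphere} is proved in \S\ref{sec:sphere}. We
construct a model domain pierced by a hierarchy of thin tubes, and show that a
random harmonic reproduces it somewhere.

\subsection{Lower Bound}
The relevant quantity is the growth of $\vphi_\lambda$ over one wavelength,
$$\cN(\vphi_\lambda)=\sup_{x\in M}\log
\frac{\sup_{B(x,2/\sqrt\lambda)}|\vphi_\lambda|}
{\sup_{B(x,1/\sqrt\lambda)}|\vphi_\lambda|}\,.$$
Charron's method gives $r_\lambda\geq c\,\omega(N)/\sqrt\lambda$ whenever
$\cN(\vphi_\lambda)\leq N$; we prove this in \S\ref{sec:lower}. The estimate of
Donnelly and Fefferman \cite{df} allows $N=C\sqrt\lambda$. For a random metric
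much more is true.

\begin{theorem}\label{thm:growth}
Let $k$ be large and $N\geq C(\log k)^2$. With probability at least $1-e^{-cN}$,
the eigenvalue $\lambda_k$ of $e^{2f}g$ is simple and its eigenfunction
satisfies $\cN\leq N$.
\end{theorem}

The idea of the proof, given in \S\ref{sec:growth}, is the following. Suppose the
eigenfunction is very much smaller near $x$ than at a nearby point $y$. A small
change of the metric at $y$ acts as a point source, and by unique continuation
its effect is felt near $x$. So the smallness can hold only for very few values
of the coefficient $\xi_{j,y}$.

\subsection{A Short Background}
D.~Mangoubi \cite{man} showed that $r_\lambda\asymp\lambda^{-1/2}$ on surfaces.
For $n\geq3$ he obtained lower bounds with a power loss \cite{man,man2}.
B.~Georgiev and M.~Mukherjee \cite{gm} showed that the complement of $U_\lambda$
has small capacity near a maximum point. Charron and Mangoubi \cite{cm} combined
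this with the Remez inequality of A.~Logunov and E.~Malinnikova \cite{lm}, and
reduced the loss to $(\log\lambda)^{(n-2)/2}$. The closest work to ours is
\cite{charron}. Besides the bound quoted above, it gives toral eigenfunctions
with $r_\lambda=o(\lambda^{-1/2})$, without a rate.

Along the way we need a quantitative form of the generic simplicity of
eigenvalues \cite{uhl}. Level spacing estimates of a similar kind were obtained
for random Schr\"odinger operators by A.~Dietlein and A.~Elgart \cite{de}. In
\S\ref{sec:sphere} we borrow three ideas: prescribing nodal sets by Runge
approximation \cite{eps}, quantifying such approximation by duality \cite{rs},
and the barrier and concentration arguments of F.~Nazarov and M.~Sodin
\cite{ns}.

\medskip
We denote by $\cG$ the family of all metrics $e^{2f}g$ with $|\xi_{j,y}|\leq1$.
It is compact in $C^\infty$. The positive constants $c,C$ may change from line to
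line. In \S\S\ref{sec:lower}--\ref{sec:growth} they are uniform over $\cG$, and
in \S\ref{sec:sphere} they depend only on $n$.

\section{The Lower Bound on the Inner Radius}\label{sec:lower}

\begin{proposition}\label{prop:local}
Let $\lambda$ be large, $N\geq20$ and $\cN(\vphi_\lambda)\leq N$. If
$|\vphi_\lambda|$ attains its maximum over a nodal domain $U$ at $p$, then
$B(p,c\,\omega(N)/\sqrt\lambda)\subseteq U$.
\end{proposition}

Take $N=C(\log k)^2$ in Theorem~\ref{thm:growth}. The exceptional probabilities
are summable in $k$, and $\lambda_k\asymp k^{2/n}$. Thus the Borel--Cantelli
lemma and Proposition~\ref{prop:local} give the lower bound in
Theorem~\ref{thm:main}.

The proof of the proposition follows \cite{charron,cm}, with a potential
estimate in place of symmetrization. We include it because the dependence on $N$
is essential here. It uses the following form of the Remez inequality.

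\begin{theorem}[{\cite{lm}, \cite[Corollary~2.5]{cm}}]\label{thm:remez}
For $\beta>0$ there are $C$ and $0<\theta<1$ with the following property. Let $B$
be a ball of radius at most $\lambda^{-1/2}$, let $\Delta\vphi+\lambda\vphi=0$ in
$2B$, and let $E\subseteq B$ satisfy $\Vol(E)\geq\beta\Vol(B)$. Then
$$\sup_B|\vphi|\leq C\big(\sup_E|\vphi|\big)^{\theta}
\big(\sup_{2B}|\vphi|\big)^{1-\theta}.$$
\end{theorem}

Normalize $\vphi=\vphi_\lambda$ by $\vphi(p)=1$, so that $0<\vphi\leq1$ on $U$.

\step{1} We begin with the capacity estimate of \cite{gm}. If
$R\leq\lambda^{-1/2}$ and $E\subseteq B(p,R)\setminus U$ is measurable, then
\begin{equation}\label{eq:cap}
\Vol(E)\leq C\lambda R^n P(E),\qquad
P(E)=\sup_x\int_E\dist(x,y)^{2-n}\,\dif y.
\end{equation}

Indeed, let $G$ be the Dirichlet Green function of $B(p,3R)$. It satisfies
$G(x,y)\leq C\dist(x,y)^{2-n}$, and $G(p,y)\geq cR^{2-n}$ for $y\in B(p,R)$. Let
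$\tilde\vphi$ equal $\vphi$ on $U$ and $0$ elsewhere. Then
$\Delta\tilde\vphi\geq-\lambda$ in the sense of distributions. Therefore
$$H=1-\tilde\vphi+\lambda\int G(\cdot,y)\,\dif y$$
is nonnegative and superharmonic. Moreover, $H\geq1$ off $U$ and
$H(p)\leq C\lambda R^2$. The potential $\int_EG(\cdot,y)\,\dif y$ is continuous,
harmonic off $\bar E$, zero on $\partial B(p,3R)$, and at most $CP(E)$. Since
$\bar E\cap U=\emptyset$, the maximum principle bounds it by $CP(E)H$. Evaluating
at $p$ gives \eqref{eq:cap}.

\step{2} By \eqref{eq:cap}, $\Vol(B(p,R)\setminus U)\leq C\lambda R^{n+2}$. So
$U$ fills at least half of $B(p,R_0)$, where $R_0=c_0\lambda^{-1/2}$ and $c_0$ is
a small constant. Apply Theorem~\ref{thm:remez} to $B=B(p,\lambda^{-1/2})$ and
$E=U\cap B$. We get $\sup_B|\vphi|\leq C(e^N\sup_B|\vphi|)^{1-\theta}$, and hence
\begin{equation}\label{eq:sup}
\log\sup_B|\vphi|\leq CN.
\end{equation}

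\step{3} For small $c_0$ there is a solution of $\Delta w+\lambda w=0$ in
$B(p,R_0)$ with $1\leq w\leq2$. The quotient $\vphi/w$ obeys the maximum
principle. Thus its largest absolute value $m(t)$ on $\bar B(p,t)$ is attained
on the boundary sphere.

Let $R\leq R_0$, and suppose that $m(R/4)\geq T$, where $T$ is a large constant.
For an integer $J$ put $\rho=R/(8J)$ and $t_i=R/4+4i\rho$, $0\leq i\leq J$. For
$i<J$ let $b_i$ be a ball of radius $\rho$ centered at a point of
$\partial B(p,t_i)$ where $m(t_i)$ is attained.

If $U$ fills at least half of $b_i$, Theorem~\ref{thm:remez} gives
$m(t_i)\leq Cm(t_{i+1})^{1-\theta}$. For $T$ large this implies
$$\log m(t_{i+1})\geq(1+\theta/2)\log m(t_i).$$
Since $m$ is nondecreasing, \eqref{eq:sup} shows that this happens for at most
$C'\log N$ indices. We take $J=\lceil2C'\log N\rceil$. Then at least half of the
balls $b_i$ are at least half filled by $M\setminus U$.

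\step{4} Let $E=\bigcup_i(b_i\setminus U)$. The distances from $p$ to the centers
of the $b_i$ are spaced $4\rho$ apart. Hence
$$\Vol(E)\geq cJ\rho^n,\qquad P(E)\leq C\rho^2\sum_{i=1}^Ji^{2-n}.$$
Substituting in \eqref{eq:cap}, we find
$$\lambda R^2\geq cJ^{3-n}\Big(\sum_{i=1}^Ji^{2-n}\Big)^{-1}\geq c\,\omega(N)^2.$$

\step{5} Take $R=c\,\omega(N)/\sqrt\lambda$ with $c$ so small that the last
inequality fails. Then $m(R/4)<T$, so $|\vphi|\leq2T$ on $B(p,R/4)$. The interior
gradient estimate gives $|\nabla\vphi|\leq C/R$ on $B(p,R/8)$. As $\vphi(p)=1$,
it follows that $\vphi>0$ on $B(p,cR)$. \qed

\section{Growth of Eigenfunctions of a Random Metric}\label{sec:growth}

This section contains the proof of Theorem~\ref{thm:growth}. Balls and distances
now refer to $\bar g$, the index $k$ is large, and $\vphi_0,\vphi_1,\ldots$ are
orthonormal eigenfunctions. The following bounds hold uniformly over $\cG$:
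$$\lambda_k\asymp k^{2/n},\qquad \|\vphi_k\|_\infty\leq k^C,\qquad
\|\nabla^i\vphi_k\|_\infty\leq C\lambda_k^{i/2}\|\vphi_k\|_\infty\quad(i\leq3).$$
So does the Donnelly--Fefferman estimate \cite[Theorem~4.2]{df}: for all $x$ and
all small $r$,
\begin{equation}\label{eq:df}
\sup_{B(x,5r)}|\vphi_k|\leq e^{C\sqrt{\lambda_k}}\sup_{B(x,r)}|\vphi_k|.
\end{equation}
By min-max, multiplying a metric by $e^{2s\psi}$, where $0\leq\psi\leq1$, changes
each eigenvalue by a factor of at most $e^{2n|s|}$.

We use only one level of the sum \eqref{eq:f}. Put
$$j=\lceil2\log_2k\rceil,\qquad \delta=2^{-j}\asymp k^{-2},\qquad a=e^{-j^2}.$$
Thus $a\geq e^{-C(\log k)^2}$, while $a$ decays faster than every power of $k$.
Fix $y\in Y_j$, write $\psi=\psi_{j,y}$, and condition on all coefficients except
$\xi_{j,y}$. The random metric then has the form
\begin{equation}\label{eq:line}
g_t=e^{2t\psi}g_0,\qquad t\text{ uniform on }[-a,a].
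\end{equation}

\subsection{Gaps Between Eigenvalues}

\begin{lemma}\label{lem:gap}
For $0<\gamma\leq a$ we have
$\PP(\lambda_{k+1}-\lambda_k\leq\gamma)\leq k^C\gamma/a$.
\end{lemma}

The sum $\lambda_0+\dots+\lambda_k$ is semiconcave along the lines
\eqref{eq:line}. We show that a small gap forces it to have nearly a corner
along one of them, and that such corners are rare.

\step{1} Fix a metric in $\cG$ and $\psi=\psi_{j,y}$. Let $S(s)$ be the sum
$\lambda_0+\dots+\lambda_k$ for this metric multiplied by $e^{2s\psi}$. The map
$v\mapsto e^{-ns\psi/2}v$ is an isometry from the old $L^2$ space to the new one.
The new Dirichlet energy of the image of $v$ is
$\int e^{-2s\psi}|\nabla v-\frac{ns}2v\nabla\psi|^2$. Expand in $s$ and integrate
by parts. For $|s|\leq1$ and a unit vector $v$ in the span of
$\vphi_0,\ldots,\vphi_{k+1}$, this energy equals
$$\int|\nabla v|^2+s\int\psi\,q(v)+O(k^Cs^2),\qquad
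q(v)=(n-2)|\nabla v|^2+nv\Delta v.$$

By Ky Fan's principle, $S(s)$ is at most the total energy of any $k+1$
orthonormal functions. Testing with $\vphi_0,\ldots,\vphi_k$ at $\pm s$ shows
that, for a suitable $A=k^C$,
$$D_y:=As^2-\big(S(s)+S(-s)-2S(0)\big)\geq0.$$
Now let $v,v'$ be an orthonormal basis of the span of $\vphi_k,\vphi_{k+1}$.
Replace $\vphi_k$ by $v$ in the test at $s$, and by $v'$ in the test at $-s$.
This gives
\begin{equation}\label{eq:corner}
D_y\geq s\int\psi\,\big(q(v')-q(v)\big)-(\lambda_{k+1}-\lambda_k).
\end{equation}

\step{2} Let $\vphi_k^2+\vphi_{k+1}^2$ attain its maximum $Q\geq c$ at $z$. Choose
the basis so that $v(z)=\sqrt Q$ and $v'(z)=0$. Since $v^2+v'^2$ is maximal at
$z$, we have $\nabla v(z)=0$. Therefore
$$q(v')(z)\geq0,\qquad
q(v)(z)=-n\big(\lambda_k\vphi_k(z)^2+\lambda_{k+1}\vphi_{k+1}(z)^2\big)
\leq-n\lambda_kQ.$$
The gradients of $q(v)$ and $q(v')$ are at most $C\lambda_k^{3/2}Q$, and
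$\delta\sqrt{\lambda_k}\to0$. So if $y\in Y_j$ is within $\delta$ of $z$, the
integral in \eqref{eq:corner} is at least $c\lambda_kQ\delta^n\geq\delta^n$.

Fix $s=2\gamma\delta^{-n}$, which is at most $1$. We conclude that if
$\lambda_{k+1}-\lambda_k\leq\gamma$, then $D_y\geq\gamma$ for some $y\in Y_j$.

\step{3} Fix $y$ and condition as in \eqref{eq:line}. Now let $S(t)$ denote the
eigenvalue sum of $g_t$. It is $k^C$-Lipschitz on $[-2,2]$, so
$\sigma(t)=S(t+s)-S(t)$ is bounded by $k^Cs$. Thus
$$\Big|\int_{-a}^a\big(S(t+s)+S(t-s)-2S(t)\big)\,\dif t\Big|
=\Big|\int_{a-s}^a\sigma-\int_{-a-s}^{-a}\sigma\Big|\leq2k^Cs^2.$$
It follows that $\EE D_y\leq k^Cs^2/a$. As $D_y\geq0$, Markov's inequality gives
$\PP(D_y\geq\gamma)\leq k^C\gamma/a$. We finish by summing over the at most $k^C$
points of $Y_j$. \qed

\subsection{Instability of Rapid Growth}

We need propagation of smallness with a source term.

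\begin{theorem}[{\cite[Theorem~5.1]{arrv}}]\label{thm:prop}
Let $\Omega\subset\RR^n$ be a bounded domain, $\Omega'\Subset\Omega$, and let
$b\subset\Omega$ be a ball. Let $L=\mathrm{div}(A\nabla\,\cdot)+V$, with $A$
symmetric, uniformly elliptic and Lipschitz, and $V$ bounded. Then, with
$e=\|Lw\|_{L^2(\Omega)}$,
$$\|w\|_{L^2(\Omega')}\leq C\big(\|w\|_{L^2(b)}+e\big)^\theta
\big(\|w\|_{L^2(\Omega)}+e\big)^{1-\theta}.$$
The constants $C$ and $0<\theta<1$ depend only on $\Omega$, $\Omega'$, the radius
of $b$ and the bounds on the coefficients.
\end{theorem}

Put $r=\eps k^{-1/n}$ and $h=r/k$, where $\eps$ is a small constant. Note that
$\delta/h\to0$. We apply Theorem~\ref{thm:prop} twice, in normal coordinates
rescaled by $r$. The rescaling costs only factors $k^C$. Let $\theta$ be an
exponent valid in both applications, and let
$$0<\gamma\leq a^2,\qquad\eta=\gamma^{6/\theta^2}.$$
Let $x\in M$ and $y\in Y_j$ satisfy $\dist(x,y)\leq6r$. Call a metric
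\emph{$(x,y)$-bad} if
\begin{itemize}
\item[(a)] $|\lambda_i-\lambda_k|>\gamma$ for all $i\neq k$;
\item[(b)] $\sup_{B(y,h)}|\vphi_k|\leq3|\vphi_k(y)|$;
\item[(c)] $\sup_{B(x,r)}|\vphi_k|\leq\eta|\vphi_k(y)|$.
\end{itemize}

\begin{lemma}\label{lem:bad}
The metric $e^{2f}g$ is $(x,y)$-bad with probability at most $2\gamma^2$.
\end{lemma}

Condition as in \eqref{eq:line}. We claim that $g_t$ and $g_{t'}$ cannot both be
bad if $s=t'-t$ satisfies $\gamma^4<|s|\leq\gamma^2$. Then the bad parameters in
any interval of length $\gamma^2$ have measure at most $\gamma^4$, and the lemma
follows.

Suppose that both are bad. Let $\vphi,\lambda$ and $\vphi',\lambda'$ be their
$k$-th eigenfunctions and eigenvalues. By symmetry we may assume that
$m:=|\vphi'(y)|\geq|\vphi(y)|$. By (b) and unique continuation, $m>0$. Below,
$\Delta$, $\nabla$, integrals and $L^2$ norms refer to $g_t$.

\step{1} The eigenvalue equation for $g_{t'}=e^{2s\psi}g_t$ reads
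$$(\Delta+\lambda')\vphi'=|s|mF,\qquad
|s|mF=-(n-2)s\nabla\psi\cdot\nabla\vphi'-\lambda'(e^{2s\psi}-1)\vphi'.$$
The function $F$ is supported in $\bar B(y,2\delta)$. There, (b) and the gradient
estimate give $|\nabla\vphi'|\leq Cm/h$. Hence $\|F\|\leq k^C$. Set
$$W=\frac{\vphi'-\langle\vphi',\vphi\rangle\vphi}{|s|m}\,.$$
Then $W\perp\vphi$ and
\begin{equation}\label{eq:W}
(\Delta+\lambda')W=F-\langle F,\vphi\rangle\vphi.
\end{equation}
We have $|\lambda'-\lambda|\leq C\lambda\gamma^2\leq\gamma/2$ and
$\|\vphi'\|\leq2$. So (a), and (c) for both metrics, give
\begin{equation}\label{eq:Wbounds}
\|W\|\leq k^C\gamma^{-1},\qquad\sup_{B(x,r)}|W|\leq3\eta\gamma^{-4}.
\end{equation}

\step{2} By (c), $|\vphi|\leq k^C\eta$ on $B(x,r)$. Theorem~\ref{thm:prop},
applied in $B(y,10r)$, gives $\|\vphi\|_{L^2(B(y,3r))}\leq k^C\eta^\theta$. Hence
\begin{equation}\label{eq:Fphi}
|\langle F,\vphi\rangle|\leq k^C\eta^\theta\leq k^C\gamma.
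\end{equation}
The annulus $\{r/4<\dist(y,\cdot)<10r\}$ is connected and misses the support of
$F$. It contains a coordinate ball of radius $r/10$ lying in $B(x,r)$. Apply
Theorem~\ref{thm:prop} to $W$ in this annulus, using
\eqref{eq:W}--\eqref{eq:Fphi}. On $\mathcal A=\{r\leq\dist(y,\cdot)\leq2r\}$ we
obtain
\begin{equation}\label{eq:Wsmall}
\|W\|_{L^2(\mathcal A)}\leq k^C(\eta^\theta\gamma^{-4})^\theta\gamma^{-1}
\leq k^C\gamma.
\end{equation}

\step{3} There is a solution of $(\Delta+\lambda')\zeta_0=0$ in $B(y,3r)$ with
$$\zeta_0(y)=1,\qquad\nabla\zeta_0(y)=0,\qquad
|\nabla^i\zeta_0|\leq Cr^{-i}\quad(i\leq2).$$
Indeed, in the rescaled coordinates the operator is an $O(\eps^2)$ perturbation
of a constant coefficient elliptic operator without lower order terms. By the
Schauder estimates, the solutions with affine boundary values are $C^2$-close to
those affine functions. For small $\eps$, a bounded linear combination of them
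therefore has the required $1$-jet.

Let $\zeta=\chi(\dist(y,\cdot)/r)\,\zeta_0$. Then $(\Delta+\lambda')\zeta$ is
supported in $\mathcal A$ and bounded by $k^C$. Pair \eqref{eq:W} with $\zeta$ and
use \eqref{eq:Fphi} and \eqref{eq:Wsmall}:
\begin{equation}\label{eq:upper}
|\langle F,\zeta\rangle|\leq k^C\gamma.
\end{equation}

\step{4} On the other hand, the weak form of the equation for $\vphi'$ gives
$$|s|m\langle F,\zeta\rangle=
\int(e^{(n-2)s\psi}-1)\nabla\vphi'\cdot\nabla\zeta
-\lambda'\int(e^{ns\psi}-1)\vphi'\zeta.$$
On the support of $\psi$ we have, as $k\to\infty$,
$$\vphi'\zeta=(1+o(1))\vphi'(y),\qquad
|\nabla\vphi'||\nabla\zeta|\leq\frac{Cm}h\cdot\frac\delta{r^2}=o(\lambda m).$$
So the second integral dominates, and
$|\langle F,\zeta\rangle|\geq c\lambda\int\psi\geq k^{-C}$. This contradicts
\eqref{eq:upper}, because $\gamma\leq a^2$ is smaller than any fixed power of
$1/k$. \qed

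\subsection{Proof of Theorem~\ref{thm:growth}}

Let $X$ be a maximal $r$-separated subset of $M$. Apply Lemma~\ref{lem:gap} to
$k-1$ and $k$, and Lemma~\ref{lem:bad} to all admissible pairs in $X\times Y_j$.
Outside an event of probability $k^C\gamma/a+k^C\gamma^2\leq\gamma^{1/3}$,
condition (a) holds and the metric is not bad for any of these pairs. Consider
such a metric, and let $x\in X$.

The interval $[4r,5r]$ contains $\lfloor k/2\rfloor$ consecutive intervals of
length $2h$, and $\sqrt{\lambda_k}=o(k)$. By \eqref{eq:df} there is therefore a
radius $\rho\in[4r,5r]$ with
$$\sup_{B(x,\rho+2h)}|\vphi_k|\leq2\sup_{B(x,\rho)}|\vphi_k|.$$
Let $z$ be a maximum point of $|\vphi_k|$ on $\bar B(x,\rho)$, and choose
$y\in Y_j$ within $\delta$ of $z$. Then $|\vphi_k|\leq2|\vphi_k(z)|$ on $B(z,2h)$.
Since $\delta/h\to0$, the gradient estimate gives
$|\vphi_k(y)|\geq\frac23|\vphi_k(z)|$. Thus (b) holds, and so (c) must fail. We
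conclude that
$$\sup_{B(x,4r)}|\vphi_k|\leq2\eta^{-1}\sup_{B(x,r)}|\vphi_k|\qquad(x\in X).$$

Let $p\in M$ and $\rho\geq2r$. Each point of $B(p,\rho+r)$ is within $4r$ of some
$x\in X$ with $B(x,r)\subseteq B(p,\rho)$. So enlarging $B(p,\rho)$ to
$B(p,\rho+r)$ multiplies the supremum of $|\vphi_k|$ by at most $2\eta^{-1}$.

For small $\eps$, the ball about $p$ of radius $\lambda_k^{-1/2}$ in the random
metric contains $B(p,2r)$. The ball of twice that radius lies in $B(p,Cr)$. A
bounded number of enlargements thus gives $\cN(\vphi_k)\leq C\log(1/\gamma)$.
Finally, take $\gamma=e^{-N/C}$. The requirement $\gamma\leq a^2$ is met once $N$
exceeds a large multiple of $(\log k)^2$. \qed

\section{The Sharp Bound for Random Spherical Harmonics}\label{sec:sphere}

Let $\cH_\ell$ be the space of real spherical harmonics of degree $\ell$ on
$S^n$. Its dimension is $d_\ell\asymp\ell^{n-1}$. We give it the norm
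$\|w\|^2=d_\ell\Vol(S^n)^{-1}\int w^2$, and take $u$ to be the standard Gaussian
vector. With this normalization $\EE u(x)^2=1$ and $\sup|w|\leq\|w\|$.

\subsection{Lower Bound}
Choose $C\ell^n$ points such that every ball of radius $\lambda^{-1/2}$ contains
one of them. With probability at least $1-C\ell^{-2}$, we have
$|u|\geq\ell^{-n-2}$ at all these points and $\sup|u|\leq\|u\|\leq\ell^n$. Then
$\cN(u)\leq C\log\ell$. Proposition~\ref{prop:local} now gives the lower bound in
Theorem~\ref{thm:sphere}.

\subsection{A Model Domain}
Let $\dif\xi$ be the uniform probability measure on $S^{n-1}$, and let
$v_0(x)=\int e^{ix\cdot\xi}\,\dif\xi$ for $x\in\RR^n$. This radial function
changes sign. Fix $R\geq1$ and $0<\kappa\leq1/2$ with $v_0=-2\kappa$ on
$\partial B_R$. For a real measure $\nu$ put
$\hat\nu(\xi)=\int e^{ix\cdot\xi}\,\dif\nu(x)$, and let $\|\hat\nu\|$ be its norm
in $L^2(\dif\xi)$.

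\begin{lemma}\label{lem:model}
For every large $N$ there are a compact set $K\subset\bar B_R$ and a continuous
function $v$ on $K$ such that
\begin{itemize}
\item[(i)] $K$ contains no ball of radius $C\omega(N)$;
\item[(ii)] $v\leq-\kappa$ on $\partial K$, and $v\geq\kappa$ at some point of $K$;
\item[(iii)] $|\int v\,\dif\nu|\leq\kappa/8+e^N\|\hat\nu\|$ for every real measure
$\nu$ on $K$ of total variation at most $1$.
\end{itemize}
\end{lemma}

\step{1} Let $L=c_1\log N$, and let $I$ be the largest integer with
$2^I\omega(e^L)\leq c_2$. The small constants $c_2$ and $c_1$ are chosen in
Steps~2 and~4, respectively. For $0\leq i\leq I$ put
$$L_i=2^{(i-I)/n}L,\qquad\rho_i=2^{-i}/L_i.$$
Since $2^I\leq L^{n/2}$, we have $L_i\geq\sqrt L$. Also $\sum_iL_i\leq CL$, and
the $\rho_i$ decrease to $\rho_I\geq L^{-C}$.

Let $G_i$ be the union of the lines parallel to the axes which pass through
points of $2^{-i}\ZZ^n$. Define
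$$K=\{x\in\bar B_R:\ \dist(x,G_i)\geq\rho_i\text{ for }0\leq i\leq I\}.$$
This set avoids $2^{-I}\ZZ^n$, which proves (i).

\step{2} Put $\tau_i=\rho_i^{n-3}$ if $n\geq4$, and $\tau_i=1/\log L$ if $n=3$.
Let $\sigma$ be the sum over $i$ of $A\tau_i$ times arc length on
$G_i\cap\bar B_{R+2}$. If $x\in\bar B_R$ and $\dist(x,G_i)\leq\rho_i$, then
$$\int|x-y|^{2-n}\,\dif\sigma(y)\geq A\tau_i\int_0^1(\rho_i+t)^{2-n}\,\dif t\geq6,$$
provided $A=A(n)$ is large. The total mass of $\sigma$ satisfies
$$|\sigma|\leq C\sum_{i\leq I}2^{(n-1)i}\tau_i\leq C4^I\omega(e^L)^2\leq Cc_2^2.$$
For $n\geq4$ we used here that
$2^{(n-1)i}\tau_i=4^iL_i^{3-n}\leq2^{i-I}4^IL^{3-n}$.

Let $\Phi$ be a real radial solution of $\Delta\Phi+\Phi=0$ in
$\RR^n\setminus\{0\}$ with $|x|^{n-2}\Phi(x)\to1$ as $x\to0$. On bounded sets,
$\Phi\geq\frac12|x|^{2-n}-C$ and $|\Phi|\leq C|x|^{2-n}$. We set
$$v=v_0-\Phi*\sigma.$$
On $K$ this function is continuous and $|v|\leq L^C$.

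At points of $\bar B_R$ within $\rho_i$ of some $G_i$ we have $v\leq-2+C|\sigma|$.
On $\partial B_R$ we have $v\leq-2\kappa+C|\sigma|$. The mean of $v$ over a fixed
small ball about $0$ is at least $3/4-C|\sigma|$. Choose $c_2$ so that
$|\sigma|\leq1$ and these three error terms are at most $\kappa/2$. Then
$v\leq-\kappa$ on $\partial K$, and $v\geq1/2$ at some point, which necessarily
lies in $K$. This proves (ii).

\step{3} If $\|\hat\nu\|\geq e^{-N/2}$, then (iii) follows from $|v|\leq L^C$.
Assume that $\|\hat\nu\|<e^{-N/2}$, and put $W=\Phi*\nu$. We have
$$\int v\,\dif\nu=\int v_0\,\dif\nu-\int W\,\dif\sigma,\qquad
\Big|\int v_0\,\dif\nu\Big|\leq\|\hat\nu\|.$$
So it is enough to show that $|W|\leq\kappa/8$ on $G_I\cap\bar B_{R+2}$.

We first bound $W(y)$ for $3R\leq|y|\leq R_1$, where $R_1=R_1(n)$ is any fixed
radius. Separation of variables gives, for $|x|\leq2R$,
$$\Phi(x-y)=\sum_{l\geq0}j_l(|x|)Y_l(x/|x|).$$
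Here $Y_l$ is a spherical harmonic of degree $l$ on $S^{n-1}$, and
$j_l(t)=t^l(1+O(1/(l+1)))$ is the regular radial Bessel factor. Apply Parseval's
identity on the sphere of radius $2R$, or on a smaller sphere for finitely many
$l$. This gives $\|Y_l\|_{L^2}\leq C(2R)^{-l}$. Since
$\sup|Y_l|\leq C(1+l)^n\|Y_l\|_{L^2}$, the terms with $l>m$ sum to at most
$C(2/3)^m$ on $\bar B_R$. For the other terms we use the Funk--Hecke formula
$$j_l(|x|)Y_l(x/|x|)=i^{-l}\,n(n+2)\cdots(n+2l-2)\int e^{ix\cdot\xi}Y_l(\xi)\,\dif\xi.$$
Integrating against $\nu$, we get $|W(y)|\leq C(2/3)^m+e^{Cm^2}\|\hat\nu\|$ for
every $m\geq1$. The choice $m=\lfloor c\sqrt N\rfloor$ yields
\begin{equation}\label{eq:far}
|W(y)|\leq Ce^{-c\sqrt N}\qquad(3R\leq|y|\leq R_1).
\end{equation}

\step{4} Let $y\in G_I\cap\bar B_{R+2}$. Travel from $y$ along $G_I$ to a point of
$2^{1-I}\ZZ^n$, then along $G_{I-1}$ to a point of $2^{2-I}\ZZ^n$, and so on.
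Finally, travel along $G_0$ to a point outside $B_{4R}$. The piece in $G_i$ can
be taken of length at most $C2^{-i}$. So the path stays in $B_{R_1-1}$ for a
suitable $R_1$.

Within distance $\rho_i/2$ of the piece in $G_i$, we have $\Delta W+W=0$ and
$|W|\leq L^C$. Place balls of radius $\rho_i/20$ along this piece, with
consecutive centers at most $\rho_i/20$ apart. Altogether
$C\sum_iL_i\leq CL$ balls suffice. Run through them starting at the far end. Each
lies in the double of the preceding one. Applying Theorem~\ref{thm:remez} in
$\RR^n$ at every step, and starting from \eqref{eq:far}, we obtain
$$|W(y)|\leq L^C\exp\big(-c\sqrt N\,\theta^{CL}\big).$$
Choose $c_1$ so that $\theta^{CL}\geq N^{-1/4}$. The right hand side then tends to
$0$ as $N\to\infty$, and (iii) follows. \qed

\subsection{Upper Bound}
We apply Lemma~\ref{lem:model} with
$$N=(\log\ell)^{1/(n+2)},\qquad\eps=\kappa e^{-N}/4=\ell^{-o(1)}.$$
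Note that $\omega(N)\asymp\omega(\log\lambda)$. We shall use twice the local
elliptic estimate
\begin{equation}\label{eq:loc}
\sup_{B(p,R/\ell)}w^2\leq C\ell^n\int_{B(p,2R/\ell)}w^2\qquad(w\in\cH_\ell).
\end{equation}

\step{1} Fix $p\in S^n$, and let $\iota(x)=\exp_p(x/\ell)$. By Laplace's formula,
the reproducing kernel of $\cH_\ell$ at distance $t$ is
$\int(\cos t+i\xi_1\sin t)^\ell\,\dif\xi$. At the points $\iota(x),\iota(x')$,
with $x,x'\in\bar B_R$, it therefore equals $v_0(x-x')+O(1/\ell)$.

Let $\nu$ be as in (iii), and let $\Lambda(\nu)$ be the norm of the functional
$w\mapsto\int w\circ\iota\,\dif\nu$ on $\cH_\ell$. Then
$\Lambda(\nu)^2=\|\hat\nu\|^2+O(1/\ell)$. Since $e^N\ell^{-1/2}\to0$, (iii) gives
$$\Big|\int v\,\dif\nu\Big|\leq\kappa/4+e^N\Lambda(\nu).$$
By the Hahn--Banach theorem, the distance in $C(K)$ from $v$ to the compact
convex set $\{w\circ\iota:\|w\|\leq e^N\}$ is at most $\kappa/4$. So there is
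$b\in\cH_\ell$ with
$$\|b\|\leq1,\qquad|b\circ\iota-e^{-N}v|\leq\eps\quad\text{on }K.$$
Suppose that $|u-b|\leq2\eps$ on $B(p,R/\ell)$. By (ii), $u$ is negative on
$\iota(\partial K)$ and positive somewhere in $\iota(K)$. Thus $u$ has a nodal
domain inside $\iota(K)$. By (i), its inner radius is at most $C\omega(N)/\ell$.

\step{2} We claim that
\begin{equation}\label{eq:smallball}
\mathfrak p:=\PP\big(|u-b|\leq\eps\text{ on }B(p,R/\ell)\big)
\geq e^{-CN^{n+1}}=\ell^{-o(1)}.
\end{equation}
Let $m=\lceil N\rceil$. Let $V\subseteq\cH_\ell$ consist of the harmonics which
vanish to order at least $m$ at $p$. Its codimension $D$ is at most $m^n$. On a
great circle, a harmonic is a trigonometric polynomial of degree at most $\ell$.
So Bernstein's inequality and Taylor's formula give, for $w\in V$,
$$|w|\leq\beta\|w\|\quad\text{on }B(p,2R/\ell),\qquad\beta=(2R)^m/m!=o(\eps).$$

Write $u=u'+u''$ and $b=b'+b''$ according to $\cH_\ell=V^\perp\oplus V$. On
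$B(p,2R/\ell)$ we have $|b''|\leq\beta$ and $\EE u''(x)^2\leq\beta^2$. By
\eqref{eq:loc} and Markov's inequality, $|u''-b''|\leq\eps/2$ on $B(p,R/\ell)$
with probability at least $1/2$. Independently, $\|u'-b'\|\leq\eps/2$ with
probability at least $(c\eps/D)^D$, because $\|b'\|\leq1$. This proves
\eqref{eq:smallball}.

\step{3} Choose $Q\asymp\ell^n$ disjoint balls $B(p_i,2R/\ell)$, and let $b_i$ be a
rotated copy of $b$ centered at $p_i$. Let $Z(u)$ be the number of $i$ for which
$|u-b_i|\leq\eps$ on $B(p_i,R/\ell)$. Since $Z\leq Q$ and $\EE Z=\mathfrak pQ$,
the closed set $\mathcal Z=\{Z\geq\mathfrak pQ/2\}$ has probability at least
$\mathfrak p/2\geq1/\ell$.

We use the Gaussian concentration inequality
$$\PP(u\in\mathcal Z)\,\PP\big(\dist(u,\mathcal Z)>t\big)\leq e^{-t^2/4}.$$
It shows that, with probability at least $1-\ell^{-2}$, we can write $u=u_1+w$
with $u_1\in\mathcal Z$ and $\|w\|^2\leq12\log\ell$. By \eqref{eq:loc},
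$$\sum_i\sup_{B(p_i,R/\ell)}w^2\leq C\ell^n\|w\|^2/d_\ell\leq C\ell\log\ell.$$
So $|w|$ exceeds $\eps$ in at most $\ell^{1+o(1)}$ of the balls $B(p_i,R/\ell)$,
whereas $Z(u_1)\geq\ell^{n-o(1)}$. Hence $|u-b_i|\leq2\eps$ on $B(p_i,R/\ell)$ for
some $i$. By Step~1, $u$ has a nodal domain of inner radius at most
$C\omega(\log\lambda)/\sqrt\lambda$. This completes the proof of
Theorem~\ref{thm:sphere}. \qed

\end{document}
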